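\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathbb X}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathbb L}

\begin{document}

\title[Polymers with contact repulsion]{Rouse chains with contact repulsion and the dynamical self-consistent field theory of polymers.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the dynamical self-consistent field theory of polymers and copolymers from the Langevin dynamics of $N$ continuous chains in the three dimensional torus, interacting through Edwards' Dirac potential in the mean-field scaling. Earlier derivations needed a bounded force, whereas this one is not even a function.

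\noindent We prove that the limiting non linear stochastic heat equation has a global solution with smooth monomer densities. We then bound the relative entropy of the whole system with respect to $N$ independent copies of this solution, uniformly in $N$. The bound holds without cut-off, on every finite time interval and for all non-negative coupling constants. Propagation of chaos follows, for the marginals and for the processes.

\noindent The interaction of each chain with itself can be included, provided the range of the potential is at least $\exp(-o(N^{1/5}))$.
\end{abstract}

\maketitle

\textit{Key words: propagation of chaos, stochastic heat equation, Edwards model, intersection local time, relative entropy.}
\smallskip

\textit{MSC 2020: 60H15, 60K35, 60J55, 82D60.}

\section{Introduction and main results.}\label{secintro}

Self-consistent field theory describes a dense polymer liquid by a single ideal chain, placed in the field created by its own averaged density (see \cite{Edw,Hel,Fre}). A dynamical version of this theory was proposed in \cite{FO,GWS}, by means of a formal saddle point approximation. For contact interactions it is the \emph{non linear S.P.D.E.}
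\begin{equation}\label{eqnl}
\begin{split}
&\partial_t \bar X_t(s)=\partial_s^2\bar X_t(s)-\nabla W_\alpha(t,\bar X_t(s))+\sqrt2\,\xi(t,s)\,,\qquad s\in I_\alpha\,,\\
&W_\alpha=\sum_\beta g_{\alpha\beta}\,\delta_\eps*\rho_\beta\,,\qquad \rho_\beta(t,x)\,dx=\int_{I_\beta}\mathbb P(\bar X_t(s)\in dx)\,ds\,,
\end{split}
\end{equation}
with $\eps=0$. Here $s\in[0,1]$ labels the monomers, the ends of the chain are free (Neumann conditions), positions are read in $\T^3=\R^3/\mathbb Z^3$, and $\xi$ is an $\R^3$ valued space-time white noise. The sets $I_\alpha$ form a finite Borel partition of $[0,1]$ and give the chemical type of each monomer. The matrix $(g_{\alpha\beta})$ is symmetric with non-negative entries. Finally $\delta_0$ is the Dirac mass and, for $0<\eps\le1$, $\delta_\eps$ is the periodization of $\eps^{-3}\mathsf v(x/\eps)$, where $\mathsf v$ is a fixed smooth, even and compactly supported probability density.

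One type gives the excluded volume model. Two types with $g_{12}>g_{11}=g_{22}$ give the compressible Flory-Huggins model, which is used for the microphase separation of block copolymers. It is therefore important not to require $(g_{\alpha\beta})$ to be positive definite.
\medskip

The microscopic model is the system of interacting Rouse chains (see \cite{DE}, and \cite{Fun} for the free chain). Writing $g(s,r)=g_{\alpha\beta}$ on $I_\alpha\times I_\beta$, it reads, for $i=1,\dots,N$,
\begin{equation}\label{eqsys}
\partial_tX^i_t(s)=\partial_s^2X^i_t(s)-\frac1N\sum_{j}\int_0^1g(s,r)\,\nabla\delta_\eps(X^i_t(s)-X^j_t(r))\,dr+\sqrt2\,\xi^i(t,s)\,,
\end{equation}
with independent noises. We shall consider both the sum over $j\ne i$ and the sum over all $j$. The parameter $N$ counts the chains which share the volume of one coil. The theory predicts that, as $N\to+\infty$, the chains become independent and each of them follows \eqref{eqnl}. This is \emph{propagation of chaos} \cite{Szn}.

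The mathematical study of this prediction was started by E and Shen \cite{ES}, who proved the mean-field limit for a Lipschitz force. Han \cite{Han} treated bounded measurable forces by relative entropy on the path space, and obtained rates with the method of Lacker \cite{Lac}. Other mean-field limits for S.P.D.E.'s can be found in \cite{SSZZ,HLY}. As far as we know, nothing was proved for the Dirac potential on which polymer field theory is built, neither for the limit nor for the global solvability of \eqref{eqnl}.
\medskip

Let us explain where the difficulty lies. The energy of a pair of chains is
\begin{equation}\label{eqJ}
J(X,Y)=\int_0^1\!\!\int_0^1g(s,r)\,\delta_\eps(X(s)-Y(r))\,ds\,dr\,.
\end{equation}
For $\eps=0$ it is the mutual intersection local time of two Brownian paths. It is finite, but the mean square of its gradient diverges like $\eps^{-3}$. This is the quantity which enters a comparison with independent chains through Girsanov's theorem.

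For singular gradient systems of \emph{points}, the method of choice is the modulated free energy of Bresch, Jabin and Wang \cite{BJW}, which extends \cite{JW} (see \cite{DGR} for recent sharp bounds). It rests on a commutator estimate: two nearby points have almost the same mean-field velocity, and this compensates the derivative of the potential. No such compensation takes place here, since two monomers at the same place are pulled by two unrelated chains.

We keep the modulated free energy, but we never differentiate $J$. We integrate by parts along one Rouse mode at a time, after multiplying the test vector field by the exponential of the fluctuation of the potential. This factor, familiar from the scale function of a one dimensional diffusion, cancels the rough part of the Gibbs weight exactly. The error involves the \emph{size} of the fluctuation only, and its linear part cancels against the time derivative of the mean field.
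\bigskip

\textbf{An overview of the contents of the paper.}
\medskip

Section \ref{secilt} contains the estimates on intersection local times and the definition of \eqref{eqsys} for $\eps=0$. In Section \ref{secnl} we solve \eqref{eqnl} and bound the derivatives of its density. Section \ref{secent} gathers static entropy inequalities. The integration by parts and the main estimate are in Section \ref{secchaos}. Section \ref{secproc} deals with trajectories.
\bigskip

\textbf{Main results.}
\medskip

Let $\HH=\LL^2([0,1],\R^3)$, with norm $|\cdot|$. The state space of a chain is $\X=\HH/\mathbb Z^3$. Let $(e_k)_{k\ge1}$ be the cosine basis of $\HH$, with $-\partial_s^2e_k=\lambda_ke_k$ and $\lambda_k$ non-decreasing. Thus $e_1,e_2,e_3$ are the constant coordinate vectors, $\|e_k\|_\infty\le\sqrt2$, and $1+\lambda_k$ is comparable to $k^2$. The coordinates $X_k=\langle X,e_k\rangle$ are the \emph{Rouse modes}.

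We denote by $\gamma$ the law of the ideal chain: the modes are independent, $(X_1,X_2,X_3)$ is uniform on $\T^3$, and $X_k$ is centered gaussian with variance $1/\lambda_k$ for $k\ge4$. Under $\gamma$, $s\mapsto X(s)$ is a stationary standard Brownian motion on $\T^3$.

\begin{assumption}\label{assinit}
The initial law in \eqref{eqnl} is $\mu_0=e^{-U}\gamma$, where $U$ is a smooth $\mathbb Z^3$-periodic function on $C([0,1],\R^3)$. The function $U$ and all its derivatives in constant directions are bounded, and $|DU(X)\eta|\le C|\eta|$, $|D^2U(X)(\eta,\eta)|\le C|\eta|^2$.
\end{assumption}

An example is the ideal chain in a smooth external field, $U(X)=\sum_\alpha\int_{I_\alpha}U_\alpha(X(s))ds$. Assumption \ref{assinit} is in force throughout, and $T>0$ is arbitrary. Unless otherwise stated, the constants $c,C$ depend on $T,U,g,\mathsf v$ and the partition, but \emph{not on $N$ nor on $\eps$}. Relative entropy is denoted by $H(\cdot|\cdot)$.

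\begin{theorem}\label{thmnl}
For each $\eps\in[0,1]$, equation \eqref{eqnl} has a unique solution such that $\rho=(\rho_\alpha)$ belongs to $C([0,T],C^2(\T^3))$. For all $n$,
$$\sup_{t\le T}\|\rho(t)\|_{C^n}+\int_0^T\|\partial_t\rho(t)\|^2_{C^n}\,dt\le C_n\,.$$
If $\rho^\eps$ and $\bar Q^\eps$ denote its densities and its law on $C([0,T],\X)$, then
$$\sup_{t\le T}\|\rho^\eps(t)-\rho^0(t)\|_{C^1}\le C\eps^2\qquad\textrm{and}\qquad H(\bar Q^\eps|\bar Q^0)\le C\eps^4\,.$$
\end{theorem}

We write $\mu_t=\mu^\eps_t$ for the law of $\bar X_t$, and $\Phi_t(X)=\sum_\alpha\int_{I_\alpha}W_\alpha(t,X(s))\,ds$ for the mean-field energy. The system \eqref{eqsys} is studied in two situations.
\begin{itemize}
\item[(A)] \textbf{Mutual interaction.} The sum is over $j\neq i$, and $0\le\eps\le1$. We set $S=0$ and $\ell=1$.
\item[(B)] \textbf{Mutual and self interaction.} The sum is over all $j$, and $0<\eps\le1$. We set $S(X)=\frac12J(X,X)-\frac12\int J(Y,Y)\gamma(dY)$ and $\ell=\ln^5(e/\eps)$, and we assume $\ell\le N$.
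\end{itemize}
In both cases \eqref{eqsys} is the reversible diffusion associated with
$$G=e^{-\mathcal H_N}\gamma^{\otimes N}\,,\qquad\mathcal H_N=\frac1N\sum_{i<j}J(X^i,X^j)+\frac1N\sum_iS(X^i)\,.$$
For $\eps=0$ this is its definition (see subsection \ref{subsecdyn}). Its law at time $t$ is denoted by $\nu_t$, and $\nu_0$ is always exchangeable. The modulated energy and the initial error are
\begin{equation}\label{eqK}
\begin{split}
\mathcal K_t(\nu)&=\int\Big(\mathcal H_N-\sum_i\Phi_t(X^i)\Big)d\nu+\frac N2\int\Phi_t\,d\mu_t\,,\\
\mathcal D_N&=\ell+H(\nu_0|\mu_0^{\otimes N})+\max(\mathcal K_0(\nu_0),0)\,.
\end{split}
\end{equation}
None of these quantities is divided by $N$.

\begin{theorem}\label{thmmain}
In both situations (A) and (B),
$$\sup_{t\le T}H(\nu_t|\mu_t^{\otimes N})\le C\,\mathcal D_N\,.$$
If $\nu_0=\mu_0^{\otimes N}$, then $\mathcal D_N\le C\ell$. In particular, for the exact Dirac interaction in situation (A) and independent initial chains, the entropy of the whole system is bounded uniformly in $N$.
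\end{theorem}

The next statement compares \eqref{eqsys} with the \emph{local} equation, that is with $\eps=0$ in \eqref{eqnl}. Let $L^X_\alpha$ be the image on $\T^3$ of the Lebesgue measure of $I_\alpha$ by $X$, and let $\nu_t^{(n)}$ be the law of $n$ chains.

\begin{corollary}\label{cormain}
If $\mathcal D_N\le N$, then for all $t\le T$ and $n\le N$,
$$\frac1{\sqrt n}\,d_{TV}\big(\nu^{(n)}_t,(\mu^0_t)^{\otimes n}\big)+\sum_\alpha\E\,\Big\|\frac1N\sum_iL_\alpha^{X^i_t}-\rho^0_\alpha(t)\Big\|_{B^{-3/4}_{3,1}}\le C\Big(\sqrt{\mathcal D_N/N}+\eps^2\Big)\,.$$
\end{corollary}

For $\eps=0$ and independent initial chains, the monomer densities thus converge at the rate $N^{-1/2}$. By the central limit theorem this rate cannot be improved, even at time $0$. Notice also that situation (A) requires no relation between $\eps$ and $N$, in contrast with the moderate interaction regime for points \cite{Oel}.

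\begin{theorem}\label{thmproc}
Assume that $\eps=\eps_N\to0$ (possibly $\eps_N=0$ in situation (A)) and that $\mathcal D_N/N\to0$. Then for each $n$ the law of $(X^1,\dots,X^n)$ converges weakly to $(\bar Q^0)^{\otimes n}$, for the topology of uniform convergence on $[0,T]$ of every Rouse mode.
\end{theorem}

For independent initial chains, the condition $\mathcal D_N/N\to0$ is automatic in situation (A). In situation (B) it holds as soon as $\ln(1/\eps_N)=o(N^{1/5})$. We do not treat self interaction with $\eps=0$. In that case the equilibrium measure is singular with respect to the Wiener measure (see \cite{AKLN} and the references therein), so that the relative entropy we use is no longer the right quantity.

\section{Intersection local times and the system of chains.}\label{secilt}

We shall constantly use the entropy inequality $\int f\,d\nu\le H(\nu|\mu)+\ln\int e^f\,d\mu$. We denote by $P_\sigma=e^{\sigma\Delta/2}$ the heat semi-group of $\T^3$, and by $\|\cdot\|_p$ the norm of $\LL^p(\T^3)$.

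\subsection{Occupation measures.}

Let $(K_n)_{n\ge0}$ be the usual Littlewood-Paley kernels on $\T^3$ (see \cite{BCD}). They are even trigonometric polynomials with sum $\delta_0$, and $|K_n(x)|\le C8^n(1+2^n|x|)^{-4}$. For $n\ge1$ the frequencies of $K_n$ are of order $2^n$, and $K_n*K_{n'}=0$ if $|n-n'|\ge2$. The norm of $B^{-3/4}_{3,1}$ is
$$\|V\|=\sum_{n\ge0}2^{-3n/4}\,\|K_n*V\|_3\,.$$
For a family $V=(V_\alpha)$, such as $L^X=(L^X_\alpha)$, we add the norms of the components. Define
$$\Xi(X)=\sup_{n\ge0}\ \sup_{x\in\T^3}\ \frac{4^n}{n+1}\int_0^1\mathbf 1_{|X(s)-x|\le2^{-n}}\,ds\ \ge1\,.$$

\begin{lemma}\label{lemocc}
We have $\int e^{c\,\Xi}d\gamma<+\infty$ and $\|K_n*L^X_\alpha\|_3\le C\,(2^n(n+1)\,\Xi(X))^{2/3}$. In particular $\|L^X\|\le C\,\Xi(X)$.
\end{lemma}
\begin{proof}
The kernel of $\int_0^1P_\sigma d\sigma$ is less than $C/|x|$. Hence, from any starting point, the mean time spent in a ball of radius $r$ is less than $Cr^2$. By Khasminskii's lemma this time exceeds $ar^2$ with probability at most $2e^{-ca}$. Each ball of radius $2^{-n}$ is contained in one of $C8^n$ fixed balls of radius $2^{1-n}$. Thus $\gamma(\Xi>a)\le C\sum_n8^ne^{-ca(n+1)}$, which proves the first claim. The second one follows by interpolation from $\|K_n*L^X_\alpha\|_1\le C$ and $\|K_n*L^X_\alpha\|_\infty\le C2^n(n+1)\Xi$. The last one holds because $2/3<3/4$.
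\end{proof}

\begin{lemma}\label{lemL3}
For any probability measure $\mu$ on $\X$, $\|\int L^X_\alpha\mu(dX)\|_3\le C(1+H(\mu|\gamma))$.
\end{lemma}
\begin{proof}
Let $f\ge0$ be bounded with $\|f\|_{3/2}\le c$. If $c$ is small, Sobolev's inequality shows that the top of the spectrum of $\frac12\Delta+f$ is less than $1$. The Feynman-Kac formula gives $\int\exp(\int_0^1f(X(s))ds)\,d\gamma\le e$. We conclude by the entropy inequality and duality.
\end{proof}

\subsection{Mutual intersections along lines.}

A \emph{line} is a set $X+\R e_k$. ``Almost every line'' refers, for each $k$, to the law under $\gamma$ of the other modes. For a function $F$ on $\X$ we set
$$F^{[k]}(X)=\sup_{|\tau|\le1/k}|F(X+\tau e_k)|\,,\qquad F^*=\Big(\sum_kk^{-5/4}(F^{[k]})^4\Big)^{1/4}\,.$$
The map $F\mapsto F^*$ is subadditive and $|F|\le F^*$. For $V=(V_\alpha)$, the energy of $X$ in the field created by $V$ is
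\begin{equation}\label{eqPsi}
\Psi_V(X)=\sum_{n\ge0}\sum_{\alpha,\beta}g_{\alpha\beta}\int K_n*\delta_\eps*V_\beta\;dL^X_\alpha\,,
\end{equation}
with the value $0$ where the series diverges.

\begin{lemma}\label{lemPsi}
If $\|V\|<+\infty$, the series \eqref{eqPsi} converges locally uniformly on almost every line, and $\|\Psi_V^*\|_{\LL^4(\gamma)}\le C\|V\|$.
\end{lemma}
\begin{proof}
Let $y:[0,1]\to\R^3$ be deterministic and measurable. For smooth $\phi$ and $r_0\le1$, stationarity and a Fourier expansion give
\begin{equation}\label{eqsecond}
\int\Big(\int_0^{r_0}\phi(X(r)+y(r))\,dr\Big)^2d\gamma\le C\sum_{l\in\mathbb Z^3}\frac{|\hat\phi(l)|^2}{1+|l|^2}\le C\|\phi\|_{3/2}^2\,.
\end{equation}
Let $f$ have its frequencies among those of $K_n$, let $|\psi|\le1$ be deterministic, and put $Z=\int_0^1\psi(s)f(X(s)+y(s))ds$. By It\^o's formula in the variable $s$,
$$f(X(s)+y(s))=P_sf(X(0)+y(s))+\int_0^s\nabla P_{s-r}f(X(r)+y(s))\cdot dX(r)\,.$$
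We integrate against $\psi(s)ds$, exchange the integrals, and use the inequalities of Burkholder and Minkowski with $\sigma=s-r$. This gives
$$\|Z\|_{\LL^4(\gamma)}\le\int_0^1\|P_\sigma f\|_4\,d\sigma+C\int_0^1\Big\|\int_0^{1-\sigma}|\nabla P_\sigma f|^2(X(r)+y(r+\sigma))\,dr\Big\|_{\LL^2(\gamma)}^{1/2}d\sigma\,.$$
By \eqref{eqsecond} the last integrand is less than $C\|\nabla P_\sigma f\|_3$. Bernstein's inequalities yield, for $\sigma\le1$, $\|P_\sigma f\|_4+\|\nabla P_\sigma f\|_3\le C2^ne^{-c4^n\sigma}\|f\|_3$. Therefore
\begin{equation}\label{eqfourth}
\|Z\|_{\LL^4(\gamma)}\le C\,2^{-n}\|f\|_3\,.
\end{equation}
Now consider $Z(\tau)=\int_{I_\alpha}f(X(s)+\tau e_k(s))ds$. We may apply \eqref{eqfourth} to $Z(\tau)$, and also to $Z'(\tau)$ since $e_k$ is bounded. This gives $\|Z'(\tau)\|_{\LL^4(\gamma)}\le C\|f\|_3$, and
$$\int\sup_{|\tau|\le1}Z(\tau)^4\,d\gamma\le\int_{-1}^1\int\big(Z^4+4|Z|^3|Z'|\big)\,d\gamma\,d\tau\le C\,2^{-3n}\|f\|_3^4\,,$$
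uniformly in $k$. It remains to take $f=K_n*\delta_\eps*V_\beta$, for which $\|f\|_3\le\|K_n*V_\beta\|_3$, and to sum the $\LL^4$ norms over $n$.
\end{proof}

We define $J(X,Y)=\Psi_{L^Y}(X)$. This function is symmetric, and agrees with \eqref{eqJ} for $\eps>0$. Since $\|\delta_\eps*V-V\|\to0$, the function $J$ for $\eps=0$ is the limit in $\LL^4(\gamma\otimes\gamma)$ of its regularizations. In particular it is non-negative. If $\mu\le C\gamma$ and $\rho=\int L^Y\mu(dY)$, then $\int J(\cdot,Y)\mu(dY)=\Psi_\rho$.

\subsection{Self intersections.}

The next lemma is only needed in situation (B). It uses the classical dyadic decomposition of the triangle (see \cite{LeG}). We have not tried to optimize the exponents.

\begin{lemma}\label{lemself}
In situation (B), let $\mathsf l=\ln(e/\eps)$. Then $\|S^*\|_{\LL^4(\gamma)}\le C\,\mathsf l^5$, and $\int e^{-zS}d\gamma\le e^{Cz^2\mathsf l^4}$ for all $z\ge0$.
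\end{lemma}
\begin{proof}
Write $\frac12J(X,X)=\sum_{n\ge1}\sum_{j\le2^{n-1}}Y_{n,j}$, where $Y_{n,j}$ is the integral \eqref{eqJ} restricted to $2^nr\in[2j-2,2j-1]$ and $2^ns\in[2j-1,2j]$. For fixed $n$ these variables are independent, and $0\le Y_{n,j}\le C4^{-n}\eps^{-3}$.

The occupation measure $\varpi$ of the first of the two intervals has mass $2^{-n}$, so that
$$\sup_x\int\frac{\varpi(dy)}{|x-y|}\le C\sum_{n'\ge0}2^{n'}\min\big(2^{-n},(n'+1)4^{-n'}\Xi\big)\le Cn2^{-n/2}\,\Xi\,.$$
Condition on the path up to the end of this interval. By Kac's moment formula, the conditional moment of order $p$ of $Y_{n,j}$ is at most $p!\,C^p$ times the $p$-th power of the left hand side. By Lemma \ref{lemocc}, for all integers $p\ge2$,
$$2^{n/2}\|Y_{n,j}\|_{\LL^p(\gamma)}\le Cp^2\sigma_n\,,\qquad\sigma_n=\min(n,2^{-n}\eps^{-3})\,,\qquad\sum_n\sigma_n\le C\,\mathsf l^2\,.$$
A non-negative variable satisfies $\E e^{-z(Y-\E Y)}\le e^{z^2\E Y^2/2}$. Independence in $j$, and H\"older's inequality in $n$ with weights proportional to $\sigma_n$, give the exponential bound.

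Next, the Marcinkiewicz-Zygmund inequality gives $\|S\|_{\LL^p(\gamma)}\le Cp^{5/2}\mathsf l^2$. For $|\tau|\le1/k$, the translate of $\gamma$ by $\tau e_k$ has a density which is bounded in $\LL^2(\gamma)$, because $\lambda_k\tau^2\le C$. Moreover $S$ is $C\eps^{-4}$-Lipschitz. Using a grid of mesh $\eps^4$ in $\tau$ we get
$$\|S^{[k]}\|_{\LL^p(\gamma)}\le C+(C\eps^{-4})^{1/p}\|S\|_{\LL^{2p}(\gamma)}\,,$$
and we choose $p=\lceil4\mathsf l\rceil$.
\end{proof}

\subsection{The dynamics.}\label{subsecdyn}

A cylindrical function is a $C_b^\infty$ function of finitely many modes. We write $\partial_k$ for the derivative along $e_k$ and $\nabla$ for the gradient in $\HH$. On $\X^N$ we write $\partial_{ik}$ and $\nabla_i$ when they act on $X^i$. The space $H^1(\gamma)$ is the closure of the cylindrical functions for the corresponding Sobolev norm. Consider, first for cylindrical functions,
$$\mathcal E(F,F')=\sum_i\int\langle\nabla_iF,\nabla_iF'\rangle\,dG\,.$$
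By Lemma \ref{lemPsi} the density of $G$ is continuous and positive on almost every line. From a Cauchy sequence for $\mathcal E+\|\cdot\|^2_{\LL^2(G)}$ one can thus extract a subsequence which converges in $H^1_{loc}$ of almost every line. Hence $\mathcal E$ is closable, and the elements of the domain $D(\mathcal E)$ of its closure are absolutely continuous on almost every line. This is the argument of \cite{AR}.

For fixed $N$ and $\eps$, $G$ is less than a multiple of $\gamma^{\otimes N}$. Therefore $D(\mathcal E)$ contains $H^1(\gamma^{\otimes N})$, and the compact nests of the gaussian form are nests for $\mathcal E$. The form is thus quasi-regular. It is also local and conservative, so that it is associated with a $G$-symmetric diffusion on $\X^N$ (\cite{MR}, Theorems IV.3.5 and V.1.11).

For $\eps>0$ this diffusion solves the martingale problem of \eqref{eqsys}, whose interaction is bounded and Lipschitz. It is then the unique mild solution \cite{DPZ}. For $\eps=0$ it is, by definition, the solution of \eqref{eqsys}. If $\nu_0=F_0\,G$, then $\nu_t=F_t\,G$, where $F_t$ is the image of $F_0$ by the Markov semi-group of $\mathcal E$.

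\section{The non linear S.P.D.E.}\label{secnl}

\subsection{One chain in a given field.}\label{subseclin}

Let $W\in C([0,T],C^2(\T^3))$ be given, and let $\Phi_t$ be the associated energy. The gradient $\nabla\Phi_t(X)$ is the function $s\mapsto\nabla W_\alpha(t,X(s))$, $s\in I_\alpha$. It is bounded and Lipschitz on $\X$. The first line of \eqref{eqnl} has therefore a unique mild solution with initial law $\mu_0$.

Its law is $\mu_t=m_t\gamma$, where $m$ is the unique solution in $C([0,T],\LL^2(\gamma))\cap\LL^2([0,T],H^1(\gamma))$ of
\begin{equation}\label{eqFP}
\frac d{dt}\int\varphi\,m_t\,d\gamma=-\int\langle\nabla m_t+m_t\nabla\Phi_t,\nabla\varphi\rangle\,d\gamma\,,\qquad\varphi\in H^1(\gamma)\,,\quad m_0=e^{-U}\,.
\end{equation}
Indeed, \eqref{eqFP} is well posed by Lions' theorem. Let $\pi_n$ be the projection on the first $n\ge3$ modes. If $\Phi,U$ are replaced by $\Phi\circ\pi_n,U\circ\pi_n$, the claim is finite dimensional and classical. As $n\to+\infty$, the processes converge by Gronwall's lemma, and the densities converge in the above space by the energy inequality for \eqref{eqFP}.

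Assume now that $W\in C([0,T],C^\infty)$. Let $\partial_x^j$ denote the derivatives in the constant directions, and let $\|f\|_{(n)}^2=\sum_{|j|\le n}\int|\partial_x^jf|^2d\gamma$. Since $\gamma$ is invariant under constant translations, difference quotients in \eqref{eqFP} show that $\partial_x^jm$ belongs to the same space as $m$, and that
\begin{equation}\label{eqenergy}
\|m_t\|^2_{(n)}+\int_0^t\|\nabla m_r\|^2_{(n)}dr\le\|m_0\|_{(n)}^2+\int_0^t\|m_r\nabla\Phi_r\|^2_{(n)}dr\,.
\end{equation}
The function $\varphi(X)=\int\phi\,dL^X_\alpha$ satisfies $\|\varphi\|_{(0)}\le\|\phi\|_2$ and $\|\nabla\varphi\|_{(0)}\le\|\nabla\phi\|_2$. Hence $\rho(t)=\int L^X\mu_t(dX)$ satisfies
\begin{equation}\label{eqdtrho}
\|\rho\|_{H^n}\le C_n\|m\|_{(n)}\,,\qquad\|\partial_t\rho\|_{H^{n-1}}\le C_n\|\nabla m+m\nabla\Phi\|_{(n)}\,.
\end{equation}

The function which matters for the sequel is
$$u_t=\ln m_t+\Phi_t\,.$$
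We also need the divergence with respect to $\mu_t$ along the $k$-th mode, and a weight:
$$\mathsf d_kv=\partial_kv+(\partial_k\ln m_t-\lambda_kX_k)\,v\,,\qquad\Lambda(X)=1+\sup_{k\ge4}k^{7/8}|X_k|\,.$$
By Fernique's theorem, $\int e^{c\Lambda^2}d\gamma<+\infty$.

\begin{lemma}\label{lemu}
Let $W\in C([0,T],C^3)$, and assume that $b_0(t)=\|\partial_tW(t)\|_{C^2}$ is integrable. Then $|u|+|\nabla u|\le C$. There is an integrable function $b\ge1+b_0$ such that, for almost all $t$,
\begin{equation}\label{eqAk}
\Big(\sum_kk^{5/4}A_k^2\Big)^{1/2}\le b(t)\,\Lambda\,,\qquad\textrm{where}\quad A_k=|\mathsf d_k\partial_ku|+k|\partial_ku|+|\partial_ku|^2\,,
\end{equation}
and $|\partial_k^2u|\le b(t)$. The function $a=\sum_k\mathsf d_k\partial_ku$ satisfies $|a|\le Cb\Lambda$ and $\partial_tm=a\,m$. Here $C$ and $\int_0^Tb$ depend on $W$ only through $\sup_t\|W(t)\|_{C^3}$ and $\int_0^Tb_0$.
\end{lemma}
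\begin{proof}
We first work with $\Phi\circ\pi_n$ and $U\circ\pi_n$. The function $e^u$ solves a backward Kolmogorov equation with potential $\partial_t\Phi$. By the Feynman-Kac formula,
$$u_t(X)=\ln\E\,e^{\mathcal Z}\,,\qquad\mathcal Z=u_0(Z_t)+\int_0^t(\partial_t\Phi)_{t-r}(Z_r)\,dr\,,$$
where $Z$ starts from $X$ and solves the projected equation in the field $W(t-r)$. In particular $u$ is bounded.

The derivative $\eta_r$ of $Z_r$ in a direction $\eta_0$ solves $\partial_r\eta=\partial_s^2\eta-\pi_n\nabla^2W(Z)\eta$. Duhamel's formula and Gronwall's lemma give, for $0\le\sigma<1$,
\begin{equation}\label{eqeta}
|\eta_r|\le C_\sigma\,r^{-\sigma}\Big(\sum_kk^{-4\sigma}\langle\eta_0,e_k\rangle^2\Big)^{1/2}\,.
\end{equation}
For $\eta_0=e_k$ and $\sigma=1/3$, this reads $|\eta_r|^2\le Cr^{-2/3}k^{-4/3}$. The second derivative $\vartheta_r$ of $Z_r$ along $e_k$ solves the same equation, with $\vartheta_0=0$ and the source $-\pi_n\nabla^3W(Z)(\eta,\eta)$. The norm of $e^{r\partial_s^2}\pi_n$ from $\LL^1$ to $\LL^2$ is less than $Cr^{-1/4}$, so that $|\vartheta_r|\le Ck^{-4/3}$. Now
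\begin{align*}
|D\mathcal Z\,\eta_0|&\le C|\eta_t|+C\int_0^tb_0(t-r)|\eta_r|\,dr\,,\\
|\partial_k^2\mathcal Z|&\le C(|\eta_t|^2+|\vartheta_t|)+C\int_0^tb_0(t-r)(|\eta_r|^2+|\vartheta_r|)\,dr\,.
\end{align*}
Under the probability tilted by $e^{\mathcal Z}$, $Du$ is the mean of $D\mathcal Z$, and $\partial_k^2u$ is the mean of $\partial_k^2\mathcal Z$ plus the variance of $\partial_k\mathcal Z$. Set
$$b(t)=C\Big(1+b_0(t)+t^{-7/8}+\int_0^tb_0(t-r)\,r^{-7/8}dr\Big)\,.$$
Using \eqref{eqeta} with $\sigma=0$, $7/8$ and $1/3$, we obtain
\begin{equation}\label{eqbounds}
|\nabla u|\le C\,,\qquad\sum_kk^{7/2}|\partial_ku|^2\le b^2\,,\qquad|\partial_k^2u|\le b\,k^{-4/3}\,.
\end{equation}
These bounds are uniform in $n$. They pass to the limit, the derivatives being understood in the weak sense.

Since $\nabla\ln m$ is bounded and $\lambda_k|X_k|\le C\Lambda k^{9/8}$, we have $A_k\le b\,k^{-4/3}+C\Lambda k^{9/8}|\partial_ku|$. Together with \eqref{eqbounds} this gives \eqref{eqAk}, after multiplying $b$ by a constant. The bound on $a$ follows from the Cauchy-Schwarz inequality. Finally $\nabla m+m\nabla\Phi=m\nabla u$, so that an integration by parts in \eqref{eqFP} gives $\partial_tm=a\,m$.
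\end{proof}

\subsection{Estimates which do not depend on the range.}

Let $\eps>0$. The gradient of $J$ is then bounded and Lipschitz, and the usual fixed point argument (\cite{Szn,ES}) provides a unique solution of \eqref{eqnl}. By \eqref{eqdtrho}, the whole of subsection \ref{subseclin} applies to it, with constants depending for the moment on $\eps$. In particular
$$\frac d{dt}\Big(H(\mu_t|\gamma)+\frac12\int\Phi_t\,d\mu_t\Big)=-\int|\nabla u_t|^2d\mu_t\le0\,.$$
Since $\Phi\ge0$ and $\rho(0)$ is bounded, we get $H(\mu_t|\gamma)\le C$ uniformly in $\eps$.

Let $R_\tau$ be the semi-group of the free chain. For $\sigma\le t\le T$, denote by $\rho^{\sigma,t}$ the monomer densities of $\mu_\sigma R_{t-\sigma}$, so that $\rho^{t,t}=\rho(t)$. As $R_\tau$ decreases $H(\cdot|\gamma)$, Lemma \ref{lemL3} gives
\begin{equation}\label{eqL3}
\|\rho^{\sigma,t}\|_3\le C\,.
\end{equation}
As $R_\tau$ commutes with $\partial_x$, the densities $\rho^{0,t}$ are bounded in every $C^n$. For $\varphi(X)=\int\phi\,dL_\alpha^X$, Duhamel's formula reads
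\begin{equation}\label{eqduh}
\int\phi\,\rho_\alpha^{\sigma,t}dx=\int\phi\,\rho^{0,t}_\alpha dx-\int_0^\sigma\!\!\int\langle\nabla R_{t-r}\varphi,\nabla\Phi_r\rangle\,d\mu_r\,dr\,.
\end{equation}
The free chain is gaussian. With $X^\tau=e^{\tau\partial_s^2}X$, we have
\begin{equation}\label{eqfree}
R_\tau\varphi(X)=\int_{I_\alpha}P_{c_\tau(s)}\phi(X^\tau(s))\,ds\,,\qquad\nabla R_\tau\varphi(X)=e^{\tau\partial_s^2}\big[\mathbf 1_{I_\alpha}\nabla P_{c_\tau}\phi(X^\tau)\big]\,.
\end{equation}
Here $c_\tau(s)$ is the variance of one coordinate of the monomer $s$. The Neumann heat kernel dominates the one of the real line, so that $c_\tau(s)\ge c\sqrt\tau$.
\medskip

\emph{A Lipschitz bound.} Take $\phi=\partial^j\psi$ with $|j|=2$, and let $p,p'\in(1,+\infty)$ be conjugate. We use the pointwise bound $|\nabla^3P_c\psi|^{p'}\le C_p\,c^{-3p'/2}P_c|\psi|^{p'}$, and the fact that $e^{\tau\partial_s^2}$ is a contraction of $\LL^{p'}([0,1])$. H\"older's inequality in \eqref{eqduh} yields
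\begin{equation}\label{eqsmooth}
\Big|\int\psi\,\partial^j\rho^{\sigma,t}_\alpha\Big|\le C\|\psi\|_1+C_p\int_0^\sigma(t-r)^{-3/4}\Big(\int|\psi|^{p'}|\rho^{r,t}|\Big)^{1/p'}\Big(\int|\nabla W(r)|^p|\rho(r)|\Big)^{1/p}dr\,.
\end{equation}
Choose $p=2$ and use \eqref{eqL3}. Since $\|\nabla W\|_3\le C\|\nabla\rho\|_3$, we get by duality
$$\|\nabla^2\rho^{\sigma,t}\|_{3/2}\le C+C\int_0^t(t-r)^{-3/4}\|\nabla\rho(r)\|_3\,dr\,.$$
In dimension three, $\|\nabla\rho\|_3\le C\|\nabla^2\rho\|_{3/2}$. For $\sigma=t$ the inequality is thus a \emph{linear} Gronwall inequality. It follows that $\|\nabla\rho^{\sigma,t}\|_3\le C$, so that $\rho^{\sigma,t}$ is bounded in $\LL^p$ for all finite $p$.

With this information, \eqref{eqsmooth} shows that a bound for $\nabla\rho$ in $\LL^{p_0}$ implies a bound for $\nabla^2\rho$ in $\LL^p$ for all $p<p_0$. From $p_0=3$ we get $\nabla^2\rho\in\LL^2$, hence $\nabla\rho\in\LL^6$. From $p_0=6$ we get $\nabla^2\rho\in\LL^4$. Finally
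\begin{equation}\label{eqC1}
\sup_{t\le T}\|\rho(t)\|_{C^1}\le C\,.
\end{equation}

\emph{Higher derivatives.} Under $\gamma$, $X^\tau(s)$ is uniform on $\T^3$. Hence \eqref{eqfree} gives $\|\nabla R_\tau\varphi\|_{(0)}\le C\tau^{-15/16}\|\phi\|_{H^{-11/4}}$. We apply \eqref{eqduh} to $\partial^j\phi$ for $|j|\le n$, and move $\partial_x^j$ onto $m\nabla\Phi$. Since $H^{11/4}(\T^3)\subset C^1$,
\begin{equation}\label{eqhigh}
\|\rho(t)-\rho^{0,t}\|_{C^{n+1}}\le C_n\int_0^t(t-r)^{-15/16}\|m_r\nabla\Phi_r\|_{(n)}\,dr\,.
\end{equation}
Let $y_n=\|m\|_{(n)}+\|\rho\|_{C^{n+1}}$. By Leibniz' rule, $\|m\nabla\Phi\|_{(n)}\le C_n\sum_{j\le n}y_jy_{n-j}$. The function $y_0$ is bounded by \eqref{eqC1} and \eqref{eqenergy}. If $y_0,\dots,y_{n-1}$ are bounded, then \eqref{eqenergy}, \eqref{eqhigh} and H\"older's inequality give $y_n^{17}(t)\le C_n+C_n\int_0^ty_n^{17}$. All the $y_n$ are therefore bounded uniformly in $\eps$. By \eqref{eqenergy} and \eqref{eqdtrho}, so is $\int_0^T\|\partial_t\rho\|^2_{C^n}dt$.

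\begin{proof}[Proof of Theorem \ref{thmnl}]
Consider two solutions with ranges $\eps,\eps'>0$, and let $y=\|m-m'\|_{(0)}+\|\rho-\rho'\|_{C^1}$. Since $\mathsf v$ is even,
$$\|m\nabla\Phi-m'\nabla\Phi'\|_{(0)}\le C(y+\eps^2+\eps'^2)\,.$$
The proofs of \eqref{eqenergy} and \eqref{eqhigh} with $n=0$ apply to the difference, and give $y\le C(\eps^2+\eps'^2)$. Hence $\rho^\eps$ converges to some $\rho^0$, which inherits all the bounds. By the energy inequality, $m^\eps$ converges to the solution of \eqref{eqFP} in the field $\sum_\beta g_{\alpha\beta}\rho^0_\beta$. The chain in this field thus has monomer densities $\rho^0$, and solves \eqref{eqnl} for $\eps=0$.

The same comparison, without the terms in $\eps,\eps'$, proves uniqueness. Finally, by Girsanov's theorem, $H(\bar Q^\eps|\bar Q^0)=\frac14\int_0^T\!\int|\nabla\Phi^\eps_t-\nabla\Phi^0_t|^2d\mu_t^\eps\,dt\le C\eps^4$.
\end{proof}

From now on $\mu_t,\Phi_t,u_t,a,b$ refer to the solution of \eqref{eqnl}. We have shown that \emph{Lemma \ref{lemu} holds uniformly in $\eps\in[0,1]$}. In particular $\mu_t\le C\gamma$. Also notice that $\Phi_t=\Psi_{\rho(t)}$.

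\section{Some entropy inequalities.}\label{secent}

In this section time is fixed and omitted. Let $\nu$ be an exchangeable probability measure on $\X^N$, with expectation $\E$, such that $h=H(\nu|\mu^{\otimes N})<+\infty$. For $x\ge0$ put $\theta(x)=\min(x,x^2)$. We have $\theta(x+y)\le4\theta(x)+4\theta(y)$, and $\theta(zx)\ge z\theta(x)$ for $z\ge1$.

For a bounded function $\psi$ on $\X$, we write $\overline\psi=\frac1N\sum_i\psi(X^i)-\int\psi\,d\mu$. Hoeffding's inequality and the entropy inequality give
\begin{equation}\label{eqhoef}
N\,\E\big[\overline\psi^{\,2}\big]\le C\|\psi\|_\infty^2(1+h)\,.
\end{equation}

\subsection{Fluctuations of the field.}

Let $\Pi_M$ be the convolution with $\sum_{n<M}K_n$, so that $\Pi_0=0$.

\begin{lemma}\label{lemconc}
For any $\mathcal I\subset\{1,\dots,N\}$, let $V=\frac1N\sum_{j\in\mathcal I}(L^{X^j}-\rho)$. Then, for all $M\ge0$,
$$N\,\E\,\theta(\|V-\Pi_MV\|)\le C\,2^{-M/13}(1+h)\,.$$
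\end{lemma}
\begin{proof}
Put $Y_j=2^{M/13}(1-\Pi_M)(L^{X^j}-\rho)$ and $D=\|\sum_{j\in\mathcal I}Y_j\|$. We have $K_n*Y_j=0$ for $n\le M-2$. By Lemma \ref{lemocc} and $\mu\le C\gamma$,
$$2^{-3n/4}\|K_n*Y_j\|_3\le\sigma_n\,\Xi(X^j)\,,\qquad\textrm{with deterministic $\sigma_n$ and}\quad\sum_n\sigma_n\le C\,.$$
We now work under $\mu^{\otimes N}$. The space $\LL^3$ has type $2$ (see \cite{LT}). Applying this to each block, we see that the mean of $D$ is less than $C\sqrt N$. The increments of the Doob martingale of $D$ are less than $C\,\Xi(X^j)$, which has an exponential moment. Bernstein's inequality gives
$$\mu^{\otimes N}(D>C\sqrt N+Nx)\le e^{-cN\theta(x)}\,.$$
Hence $\int e^{cN\theta(D/N)}d\mu^{\otimes N}\le C$ for a smaller $c$. The entropy inequality yields $N\,\E\,\theta(D/N)\le C(1+h)$, and $\theta(D/N)\ge2^{M/13}\theta(\|V-\Pi_MV\|)$.
\end{proof}

The fluctuation of the potential felt by the $i$-th chain is
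$$\Delta_i=\frac1N\sum_{j\ne i}J(X^i,X^j)+\frac1NS(X^i)-\Phi(X^i)=\Delta_i^-+\Delta_i^++\Gamma(X^i)\,,$$
where
$$\Delta_i^\pm=\Psi_{V_i^\pm}(X^i)\,,\qquad V_i^\pm=\frac1N\sum_{\pm(j-i)>0}(L^{X^j}-\rho)\,,\qquad\Gamma=\frac{S-\Phi}N\,.$$
In $\Delta_i^{[k]}$ and $\Delta_i^*$, the suprema act on the variable $X^i$.

The purpose of the splitting is to reveal the chains one at a time. If $F_i$ only depends on $X^1,\dots,X^i$, the chain rule for relative entropy and $\ln x\le x-1$ give
\begin{equation}\label{eqchain}
\sum_i\E F_i\le h+\sum_i\E\int(e^{F_i}-1)\,\mu(dX^i)\,.
\end{equation}
The same holds in the reverse order. Related sequential arguments appear in \cite{LLN,WZ}. We denote by $[x]$ the projection of $x\in\R$ on $[-1,1]$.

\begin{lemma}\label{lemfluct}
We have
\begin{equation}\label{eqquad}
\sum_i\E\big[\Lambda(X^i)\,\big(1\wedge(\Delta_i^*)^2\big)\big]\le C(\ell+h)\,,
\end{equation}
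and, for any function $f$ with $|f|\le\Lambda$,
\begin{equation}\label{eqlin}
\sum_i\E\Big[f(X^i)\,[\Delta_i]-\int f\,\Psi_{V_i^-+V_i^+}\,d\mu\Big]\le C(\ell+h)\,.
\end{equation}
\end{lemma}
\begin{proof}
If $0\le\chi\le1$, then $\int(e^{\Lambda\chi}-1)d\mu\le\int\chi e^\Lambda d\mu\le C\|\chi\|_{\LL^2(\gamma)}$. For $\chi=1\wedge(\Psi_V^*)^2$, this is less than $C\theta(\|V\|)$ by Lemma \ref{lemPsi}. For $\chi=1\wedge\Gamma^*$, it is less than $C\ell/N$ by Lemma \ref{lemself}. Using \eqref{eqchain} and Lemma \ref{lemconc} with $M=0$, we get
\begin{equation}\label{eqpieces}
\sum_i\E\Big[\Lambda(X^i)\Big(1\wedge(\Delta_i^{-*})^2+1\wedge(\Delta_i^{+*})^2+1\wedge\Gamma^*(X^i)\Big)\Big]\le C(\ell+h)\,.
\end{equation}
This implies \eqref{eqquad}. Next,
$$\big|[x+y+z]-[x]-[y]\big|\le C(1\wedge x^2+1\wedge y^2+1\wedge|z|)\,.$$
By \eqref{eqpieces} we may thus replace $[\Delta_i]$ by $[\Delta_i^-]+[\Delta_i^+]$ in \eqref{eqlin}. Finally
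$$e^{f[\Psi_V]}-1\le f\,\Psi_V+(\Lambda+\Lambda^2e^\Lambda)\,\theta(|\Psi_V|)\,,$$
and the $\mu$-integral of the last term is less than $C\theta(\|V\|)$. We conclude again by \eqref{eqchain} and Lemma \ref{lemconc}.
\end{proof}

\subsection{A lower bound for the modulated free energy.}

The modulated free energy is $\mathcal M=h+\mathcal K(\nu)$, with $\mathcal K$ defined in \eqref{eqK}. Since $g$ is not positive definite, $\mathcal M$ need not control $h$. We show that only finitely many Fourier modes of the density are missing. A smooth part of the potential is similarly set apart in \cite{BJW}.

\begin{proposition}\label{propcoer}
There are a constant $C_1$ and finitely many functions $\varphi_l(X)=\int\phi_l\,dL^X_{\alpha_l}$, with $\phi_l$ smooth, all independent of $N,\eps,t,\nu$, such that
$$h\le2\mathcal M+C_1\mathcal Q+C\ell\,,\qquad\textrm{where}\quad\mathcal Q=N\sum_l\E\big[\overline{\varphi_l}^{\,2}\big]\,.$$
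\end{proposition}
\begin{proof}
Consider
$$\tilde\Delta_i=\Delta_i^--\int\Psi_{V_i^-}\,d\mu=\frac1N\sum_{j<i}\Big(J(X^i,X^j)-\Phi(X^i)-\Phi(X^j)+\int\Phi\,d\mu\Big)\,.$$
Since $\Phi$ is bounded, $\mathcal K\ge\sum_i\E\tilde\Delta_i+\frac1N\sum_i\E S(X^i)-C$.

The function $\tilde\Delta_i$ is $\mu$-centered in $X^i$, and $\tilde\Delta_i\ge-C$ because $J\ge0$. Therefore
$$\int(e^{-8\tilde\Delta_i}-1)\,\mu(dX^i)\le C\int\theta(|\tilde\Delta_i|)\,\mu(dX^i)\le C\theta(\|V_i^-\|)\,.$$
In situation (B), the negative part of $S/\mathsf l^2$ is uniformly subgaussian by Lemma \ref{lemself}, and $\mathsf l^2\le\ell\le N$. Hence $\int(e^{-8S/N}-1)d\mu\le C\ell/N$. Applying \eqref{eqchain} twice we obtain
$$-\mathcal K\le\frac h4+C\ell+C\sum_i\E\,\theta(\|V_i^--\Pi_MV_i^-\|)+C\sum_i\E\|\Pi_MV_i^-\|^2\,.$$
By Lemma \ref{lemconc}, we may fix $M$ so that the third term is less than $(1+h)/4$.

Let the $\varphi_l$ be the real Fourier coefficients of the $L^X_\alpha$ which are seen by $\Pi_M$. If $Y_1,\dots,Y_N$ are bounded and exchangeable, expanding the squares shows that $\E(\sum_{j<i}Y_j)^2\le\E(\sum_{j\le N}Y_j)^2+CN$. The last term is thus less than $C(\mathcal Q+1)$. Since $h=\mathcal M-\mathcal K$, the result follows.
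\end{proof}

\section{Large number of chains: convergence in relative entropy.}\label{secchaos}

\subsection{Integrating by parts without the force.}

Fix a time at which the bounds of Lemma \ref{lemu} hold. Let $F\in D(\mathcal E)$ be bounded above and below by positive constants. In this subsection $\E$ denotes integration against $FG$, and we require neither symmetry nor unit mass. Set
$$w_i=\nabla_i\ln F-\nabla u(X^i)\,,\qquad w_{ik}=\langle w_i,e_k\rangle\,,\qquad\chi_{ik}=1\wedge(\Delta_i^{[k]})^2\,.$$
We write $\mathsf d_{ik}$ for $\mathsf d_k$ acting on $X^i$.

\begin{lemma}\label{lemibp}
Let $v$ be a bounded function on $\X^N$, absolutely continuous on almost every line of direction $(i,k)$, with $\partial_{ik}v$ bounded. Then, for a universal constant $C$,
$$\Big|\E\big[w_{ik}\,v+(1+[\Delta_i])\,\mathsf d_{ik}v\big]\Big|\le C\,\E\Big[|w_{ik}|\,|v|\sqrt{\chi_{ik}}+\big(|\mathsf d_{ik}v|+k|v|\big)\chi_{ik}\Big]\,.$$
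\end{lemma}
\begin{proof}
We drop the indices $i,k$. The function $\mathcal H_N-\Phi(X^i)-\Delta$ does not depend on $X^i$. With $q=Fe^{-u(X^i)}$, we thus have
$$F\,G=q\,e^{-\Delta}\,\mu(dX^i)\otimes\hat G\,,\qquad w=\partial\ln q\,,$$
where $\hat G$ is a measure in the other variables. On almost every line $\Delta$ is continuous, and we define there
$$\zeta=1\wedge\Big(k\,\inf\{|\tau|\,;\ |\Delta(X^i+\tau e_k)|\ge1\}\Big)\,,\qquad\omega=\zeta\,e^\Delta\,.$$
The function $\zeta$ is $k$-Lipschitz along the line. Both $\zeta$ and $\partial\zeta$ vanish almost everywhere on $\{|\Delta|\ge1\}$. Near a point where $\chi<1$, $\zeta$ is identically $1$. Considering separately the cases $\chi<1$ and $\chi=1$, we get
\begin{equation}\label{eqomega}
|\omega-1|^2+\big|\omega-1-[\Delta]\big|+k^{-1}e^\Delta|\partial\zeta|\le C\chi\,.
\end{equation}
In $\E[w\,v\,\omega]$ the two exponentials cancel, and an integration by parts on each line gives
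$$\E[w\,v\,\omega]=\int\partial q\;\zeta v\;d\mu\,d\hat G=-\int q\;\mathsf d(\zeta v)\,d\mu\,d\hat G=-\E\big[\omega\,\mathsf dv+e^\Delta v\,\partial\zeta\big]\,.$$
All terms are integrable by \eqref{eqomega}. There is no boundary term, because $q,v,\zeta,m$ are bounded and the line is either a circle or carries a gaussian weight. Rearranging,
$$\E\big[wv+(1+[\Delta])\mathsf dv\big]=-\E\big[wv(\omega-1)+(\omega-1-[\Delta])\mathsf dv+e^\Delta v\,\partial\zeta\big]\,,$$
and \eqref{eqomega} ends the proof.
\end{proof}

\subsection{The evolution of the modulated free energy.}

Assume first that $F_0=d\nu_0/dG$ is bounded above and below by positive constants. The same is then true for $F_t$. The curve $t\mapsto F_t$ is continuous in $\LL^2(G)$, and for $t>0$ it is $C^1$ with values in $D(\mathcal E)$. By Lemma \ref{lemu}, $t\mapsto u_t$ is absolutely continuous in $\LL^2(\gamma)$, with $\partial_tu=a+\partial_t\Phi$, and $u_t\in H^1(\gamma)$ for almost all $t$. This justifies the differentiations below, for almost all $t$.

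We use the notation of Section \ref{secent} with $\nu=\nu_t$. By the definition of $u$,
\begin{equation}\label{eqM}
\mathcal M=\E\Big[\ln F_t-\sum_iu_t(X^i)\Big]+\frac N2\int\Phi_t\,d\mu_t\,.
\end{equation}
The symmetry of $J$ gives $\frac d{dt}\int\Phi\,d\mu=2\int\partial_t\Phi\,d\mu$. Hence
\begin{equation}\label{eqdM}
\mathcal M'=-\sum_i\E|w_i|^2-\sum_i\E\big[\langle w_i,\nabla u(X^i)\rangle+a(X^i)\big]-N\,\E\big[\overline{\partial_t\Phi}\big]\,.
\end{equation}
Apply Lemma \ref{lemibp} with $v=\partial_ku(X^i)$, use Young's inequality, and sum over $k$. By \eqref{eqAk} and the Cauchy-Schwarz inequality,
$$\sum_kA_k(X^i)\chi_{ik}\le Cb\,\Lambda(X^i)\big(1\wedge(\Delta_i^*)^2\big)\,.$$
We obtain
$$-\E\big[\langle w_i,\nabla u(X^i)\rangle+a(X^i)\big]\le\frac14\E|w_i|^2+\E\big[a(X^i)[\Delta_i]\big]+Cb\,\E\big[\Lambda(X^i)\big(1\wedge(\Delta_i^*)^2\big)\big]\,.$$
We now sum over $i$ and use Lemma \ref{lemfluct} with $f=a/(Cb)$:
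\begin{equation}\label{eqalmost}
\mathcal M'\le-\frac34\sum_i\E|w_i|^2+Cb\,(\ell+h)+\E\Big[\sum_i\int a\,\Psi_{V_i^-+V_i^+}\,d\mu-N\,\overline{\partial_t\Phi}\Big]\,.
\end{equation}
Here comes the cancellation announced in the Introduction. Since $\partial_tm=a\,m$ and $g$ is symmetric, $\int a\,\Psi_V\,d\mu=\sum_\beta\int\partial_tW_\beta\,dV_\beta$. For $V=L^Y-\rho$ this is $\partial_t\Phi(Y)-\int\partial_t\Phi\,d\mu$. Consequently
$$\sum_i\int a\,\Psi_{V_i^-+V_i^+}\,d\mu=(N-1)\,\overline{\partial_t\Phi}\,,$$
and the last term of \eqref{eqalmost} is less than $Cb$.

It remains to follow the low modes. The functions $\psi_l=\langle\nabla u,\nabla\varphi_l\rangle$ are bounded, and $\frac d{dt}\int\varphi_l\,d\mu=-\int\psi_l\,d\mu$. Hence
$$\mathcal Q'=-2\sum_{l,i}\E\big[\overline{\varphi_l}\,\langle w_i,\nabla\varphi_l(X^i)\rangle\big]-2N\sum_l\E\big[\overline{\varphi_l}\;\overline{\psi_l}\big]\,.$$
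By Young's inequality and \eqref{eqhoef}, $C_1\mathcal Q'\le\frac12\sum_i\E|w_i|^2+C(1+h)$.

According to Proposition \ref{propcoer}, we may choose $C_2$ such that $\mathcal N=2\mathcal M+C_1\mathcal Q+C_2\ell$ satisfies $\mathcal N\ge\ell+h$. We have proved that
$$\mathcal N'\le-\sum_i\E|w_i|^2+Cb\,\mathcal N\,.$$
As $\int_0^Tb\le C$, Gronwall's lemma yields the following.

\begin{proposition}\label{propgron}
If $F_0$ is bounded above and below by positive constants, then
$$\sup_{t\le T}\big(\ell+H(\nu_t|\mu_t^{\otimes N})\big)+\int_0^T\sum_i\E|w_i|^2\,dt\le C\,\mathcal N(0)\,,$$
where $C$ does not depend on the bounds on $F_0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thmmain}]
We may assume that $\mathcal D_N<+\infty$. Then $\nu_0=F_0G$ with $\int F_0\ln F_0\,dG<+\infty$, and $\mathcal N(0)\le C\mathcal D_N$ by \eqref{eqhoef}. Replace $F_0$ by $(F_0\vee n^{-1})\wedge n$, normalized. By \eqref{eqM}, the corresponding values of $\mathcal N(0)$ converge to the original one. The laws of the processes converge in total variation. The estimate follows from Proposition \ref{propgron} and the lower semi-continuity of relative entropy.

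If $\nu_0=\mu_0^{\otimes N}$, then $\mathcal K_0(\nu_0)=\int(S-\frac12\Phi_0)\,d\mu_0\le C\ell$ by Lemma \ref{lemself}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cormain}]
By exchangeability and super-additivity, $H(\nu_t^{(n)}|\mu_t^{\otimes n})\le\frac{2n}NH(\nu_t|\mu_t^{\otimes N})$. By Theorem \ref{thmnl}, $H(\mu_t^{\otimes n}|(\mu_t^0)^{\otimes n})\le Cn\eps^4$. Pinsker's inequality gives the first bound. The second one follows from Lemma \ref{lemconc} with $M=0$, the inequality $x\le\sqrt{\theta(x)}+\theta(x)$, and Theorem \ref{thmnl}.
\end{proof}

\begin{remark}\textit{About the role of the dimension and of the sign.}
Lemma \ref{lemibp} only asks for the continuity of $J$ along lines. This is where the dimension enters: Lemma \ref{lemPsi} gains a factor $2^{-3n/4}$ at frequency $2^n$, while Lemma \ref{lemocc} loses about $2^{2n/3}$. The sign of $g$ is used to make $G$ a finite measure, in the a priori bound on $H(\mu_t|\gamma)$, and in Proposition \ref{propcoer}. No smallness of $g$ is ever needed. \hfill$\diamondsuit$
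\end{remark}

\section{Large number of chains: chaos for the trajectories.}\label{secproc}

We now prove Theorem \ref{thmproc}. We may assume that $\mathcal D_N\le N$. A chain is identified with the sequence of its modes, in $\T^3\times\R^{\mathbb N}$ equipped with the product topology. Let $Q^N$ be the law of the system on $[0,T]$.

\subsection{Tightness.}

As in \cite{Cat}, Section 8, we deduce tightness from exchangeability and an entropy of order $N$ on the path space. The reference measure is here the stationary process $\mathbb P^N$, started from $G/G(\X^N)$. We have $\ln G(\X^N)\le CN$, by $J\ge0$ and Lemma \ref{lemself}. Since the two processes only differ by their initial laws, \eqref{eqM} gives
$$H(Q^N|\mathbb P^N)=\int F_0\ln F_0\,dG+\ln G(\X^N)\le CN\,.$$
Let $\varphi$ be one of the functions $X_k$ for $k\ge4$, or $\cos2\pi X_k$, $\sin2\pi X_k$ for $k\le3$. Under $\mathbb P^N$, the Lyons-Zheng decomposition (\cite{FOT}, Section 5.7) reads
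$$\varphi(X^i_t)-\varphi(X_0^i)=\frac12M^i_t-\frac12(\hat M^i_T-\hat M^i_{T-t})\,.$$
The $M^i$ are orthogonal continuous martingales with $d\langle M^i\rangle_t\le C\,dt$. The $\hat M^i$ are their images by time reversal, and have the same joint law. By Knight's theorem, the $M^i$ are Lipschitz time changes of independent Brownian motions.

Denote by $\|\cdot\|_{1/3}$ the H\"older semi-norm on $[0,T]$. The Cauchy-Schwarz inequality and Fernique's theorem give
$$\int\exp\Big(\sum_i\|\varphi(X^i)\|_{1/3}\Big)d\mathbb P^N\le e^{CN}\,.$$
By the entropy inequality and exchangeability, $\int\|\varphi(X^1)\|_{1/3}\,dQ^N\le C$. The initial laws converge by Corollary \ref{cormain}. The laws of $(X^1,\dots,X^n)$ are thus tight.

\subsection{Identification of the limit.}

Let $\varphi$ be a smooth compactly supported function of finitely many modes of $X^1,\dots,X^n$. Define
$$\mathcal L_t\varphi=\sum_{i,k}\Big(\partial_{ik}^2\varphi-\big(\lambda_kX_k^i+\partial_k\Phi_t(X^i)\big)\partial_{ik}\varphi\Big)\,.$$
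Let $t_0<t_1\le T$, and let $\Theta$ be a function of the trajectories up to time $t_0$, with $1\le\Theta\le2$. We claim that
\begin{equation}\label{eqmart}
\Big|\int\Theta\,\Big(\varphi(X_{t_1})-\varphi(X_{t_0})-\int_{t_0}^{t_1}\mathcal L_t\varphi(X_t)\,dt\Big)dQ^N\Big|\le C_\varphi\sqrt{\mathcal D_N/N}\,.
\end{equation}
By the approximation used for Theorem \ref{thmmain}, it is enough to prove this when $F_0$ is bounded above and below and $\mathcal N(0)\le C\mathcal D_N$.

For $t\ge t_0$, the image of $\Theta\,Q^N$ by $X_t$ is of the form $F'_t\,G$. By the Markov property $F'$ evolves under the semi-group of $\mathcal E$, and $z=F'/F$ takes its values in $[1,2]$. We have
$$\frac d{dt}\int z^2\,d\nu_t=-\mathcal E(F',2z)+\mathcal E(F,z^2)=-2\sum_i\int|\nabla_iz|^2d\nu_t\,.$$
Let $\E'$ and $w_i'=w_i+\nabla_i\ln z$ be associated with $F'$. The previous identity, Proposition \ref{propgron} and the exchangeability of $\nu_t$ give $\int_{t_0}^T\E'|w'_i|^2dt\le C$. Similarly, \eqref{eqquad} gives $\E'\chi_{ik}\le C_k\mathcal D_N/N$. Now
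$$\frac d{dt}\E'\varphi=-\sum_{i,k}\E'\big[(w'_{ik}+\partial_ku(X^i))\,\partial_{ik}\varphi\big]\,,\qquad\mathcal L_t\varphi=\sum_{i,k}\big(\mathsf d_{ik}\partial_{ik}\varphi-\partial_ku(X^i)\,\partial_{ik}\varphi\big)\,.$$
Both sums are finite, and $\mathsf d_{ik}\partial_{ik}\varphi$ is bounded. Lemma \ref{lemibp} with $v=\partial_{ik}\varphi$ shows that
$$\Big|\frac d{dt}\E'\varphi-\E'\mathcal L_t\varphi\Big|\le C_\varphi\sum_{i,k}\E'\big[(1+|w'_{ik}|)\sqrt{\chi_{ik}}\,\big]\,,$$
the sum being over the modes on which $\varphi$ depends. The Cauchy-Schwarz inequality proves \eqref{eqmart}.
\medskip

By Theorem \ref{thmnl}, we may replace $\Phi$ by $\Phi^0$ in \eqref{eqmart}, at the cost of $C_\varphi\eps^2$. The function $\nabla\Phi^0_t$ is not continuous for the product topology. However, the laws of the $X_t^i$ have bounded entropy with respect to $\gamma$. Hence the mean of $\Lambda^2(X^i_t)$ is bounded, and by Fatou's lemma so it is under any limit law. Since
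$$|\nabla\Phi^0_t(X)-\nabla\Phi^0_t(\pi_MX)|\le C|X-\pi_MX|\le CM^{-3/8}\Lambda(X)\,,$$
we may pass to the limit in \eqref{eqmart} for all continuous $\Theta$.

Every limit law thus solves the martingale problem for the operator $\mathcal L_t$ built with $\Phi^0$, with initial law $\mu_0^{\otimes n}$. By L\'evy's theorem, its modes satisfy
$$dX^i_k=-\big(\lambda_kX^i_k+\partial_k\Phi_t^0(X^i)\big)dt+\sqrt2\,dB^i_k$$
for independent Brownian motions $B^i_k$. This is the mild form of $n$ independent copies of the equation in the given field $W^0$, whose drift is Lipschitz. Its solution is unique, and its law is $(\bar Q^0)^{\otimes n}$. The proof of Theorem \ref{thmproc} is complete. \qed

\end{document}
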